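# Lipschitz functions and Kähler–Ricci flows coming out of metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deruelle, Guedj, Guenancia and Zeriahi attached a distance to certain singular Kähler metrics and proved that the Kähler–Ricci flow attains it at time zero. We give a short proof of their theorems. We describe the distance through its Lipschitz functions and carry these along the flow by the heat equation. No curvature or second order estimate on the flow near time zero is needed, and the poles of the volume density need not be isolated.

## 1. Introduction

### 1.1. Overview

Some singular metric spaces can be smoothed by a Ricci flow whose distances converge to the given one at time zero. Simon and Richard proved this for Alexandrov surfaces with curvature bounded below [Si12, Ri18]. Deruelle, Guedj, Guenancia and Zeriahi studied the Kähler version of the problem [DGGZ25].

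Let $(X,\omega_X)$ be a compact connected Kähler manifold of dimension $n$, with distance $d_X$. Throughout, $T=\omega_X+dd^c\varphi$ is a positive current with $\varphi$ continuous and
$$T^n=f\,\omega_X^n,\qquad f=e^{\psi_+-\psi_-},\qquad e^{-\psi_-}\in L^1,$$
where $\psi_\pm$ are quasi-plurisubharmonic (qpsh). The twisted Kähler–Ricci flow
$$\partial_t\omega_t=-\operatorname{Ric}(\omega_t)+\operatorname{Ric}(\omega_X),\qquad \omega_t\to T\quad(t\to0),$$
consists of Kähler forms, whose distances we denote by $d_t$. Two questions arise.

**Question 1.** Does $T$ define a distance?

**Question 2.** Is this distance the limit of $d_t$ as $t\to0$?

### 1.2. Main results

Following [DGGZ25], we say that $T$ has *geometric singularities* if $\psi_\pm$ are smooth on $\Omega=X\setminus Z$ for some proper analytic subset $Z$. Then $T|_\Omega$ is a Kähler form. One defines $d_T(x,y)$ as the infimum of the lengths $\ell_T(\gamma)$ of Lipschitz paths from $x$ to $y$ with $\gamma^{-1}(Z)$ finite. A qpsh function has *isolated singularities* if it is locally bounded outside a finite set.

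The main results of [DGGZ25] are Theorems A and C below, which answer the two questions. Our argument also gives their Corollary B and Theorem D.

**Theorem A.** *Assume that $T$ has geometric singularities.*

1. *$d_T$ is a semi-distance. It is the unique continuous extension to $X\times X$ of the geodesic distance of $(\Omega,T)$.*
2. *$d_T\le Cd_X^\alpha$ for some $C>0$ and $\alpha\in(0,1)$.*
3. *If $\psi_+$ has isolated singularities, $d_T$ is a distance. If these are analytic, $d_T$ is bi-Hölder equivalent to $d_X$.*

**Corollary B.** *If moreover $\psi_+=0$, then $(X,d_T)$ is a Gromov–Hausdorff limit of Kähler manifolds with a uniform lower Ricci bound.*

**Theorem C.** *As $t\to0$, the following hold.*

1. *$\operatorname{Ric}(\omega_t)$ converges weakly to $\operatorname{Ric}(T):=\operatorname{Ric}(\omega_X)-dd^c(\psi_+-\psi_-)$.*
2. *If $T$ has geometric singularities and $\psi_+$ has isolated singularities, then $d_t\to d_T$ uniformly. In particular $(X,d_t)\to(X,d_T)$ in the Gromov–Hausdorff sense.*

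In [DGGZ25], part 2 also requires $\psi_-$ to have isolated singularities.

When $n=1$ no smoothness is assumed, and $d_T$ is defined using all Lipschitz paths. Let $\nu_\pm$ be the largest Lelong number of $\psi_\pm$, so that $\nu_-<2$.

**Theorem D.** *Let $n=1$ and $\alpha_\pm=(\nu_\pm+\varepsilon)/2$, with $\varepsilon>0$ small. Then*
$$C^{-1}d_X^{1+\alpha_+}\le d_T\le Cd_X^{1-\alpha_-}.$$
*The space $(X,d_T)$ is an Alexandrov surface with bounded integral curvature and no cusp, and $d_T$ is the uniform limit at time zero of the distances of a Ricci flow.*

The original proof of Theorem C rests on two-sided bounds for the volume form, two parabolic Laplacian estimates, higher order estimates up to $t=0$, and a decomposition of geodesics near the poles. We replace these by the study of the inequality
$$i\partial u\wedge\bar\partial u\le T,$$
which says that $u$ is $1$-Lipschitz. It is convex in $u$, so it passes to weak limits, and this bounds $d_t$ from above. It is almost preserved when $u$ evolves by the heat equation, and this bounds $d_t$ from below.

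Several ingredients are borrowed. The inequality is the one defining the complex Sobolev space of Dinh and Sibony [DS06], and it has been applied to Kähler distances in [Li21, Vu23]. Recovering a distance from its Lipschitz functions is standard for Dirichlet forms [St94]. Preservation of Lipschitz bounds by the heat equation along a Ricci flow is classical [MT10]. Lee and Tam used the harmonic map version for rough initial metrics [LT22].

Two recent papers are close to this one. Flaim and Royo Abrego [FR26] reprove the flow statement of Theorem D from the convergence theorem of Reshetnyak and Chen–Li [CL25], which we do not use. Guo, Song and Sturm [GSS26] treat $\psi_+=0$ with no smoothness assumption and bound $\limsup d_t$ from above for the untwisted flow. Our proof of Corollary B follows their use of the segment inequality.

### 1.3. Outline of the paper

Section 2 lists the quoted results and regularizes a current together with a Lipschitz function. Section 3 contains the estimates along the flow. Section 4 studies $d_T$, and Section 5 proves the convergence statements. Sections 4.3, 4.4 and 5.3 are not needed for Theorems A and C.

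## 2. Preliminaries

We write $dd^c=i\partial\bar\partial$, $\Delta_\omega=\operatorname{tr}_\omega dd^c$, $\omega_\phi=\omega_X+dd^c\phi$ and $\Gamma(u)=i\partial u\wedge\bar\partial u$. Lengths are scaled so that a smooth real function $u$ is $1$-Lipschitz for $\omega$ exactly when $\Gamma(u)\le\omega$, that is, $|\partial u|_\omega\le1$. Other conventions only rescale potentials, time and lengths. The sup norm is $\|\cdot\|$. We fix $A>0$ such that $\operatorname{Ric}(\omega_X)\ge-A\omega_X$ and $dd^c\psi_\pm\ge-A\omega_X$.

### 2.1. Monge–Ampère equations and flows

We use the following published results, which are also inputs of [DGGZ25].

**(a)** One has $e^{-\psi_-}\in L^p$ for some $p>1$ [Be15]. The functions $\psi_\pm$ are decreasing limits of smooth $A\omega_X$-psh functions $\psi_{\pm,j}$ [De92, BK07].

**(b)** Let $0\le g\in L^p$ have mean value $1$. The equation $\omega_\phi^n=g\,\omega_X^n$ has a unique continuous $\omega_X$-psh solution with prescribed supremum. In the sup norm, it depends continuously on $g\in L^p$. For some $\alpha\in(0,1/2)$, its $C^{2\alpha}$ seminorm is bounded in terms of $\|g\|_{L^p}$ [Ko98, Ko03, Ko08, DDGHKZ14]. If $g$ is smooth and positive, $\omega_\phi$ is a Kähler form [Ya78].

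**(c)** The flow is $\omega_t=\omega_{\varphi_t}$, where
$$\dot\varphi_t=\log f_t,\qquad f_t:=\omega_t^n/\omega_X^n .$$
The potential is smooth for $t>0$, and $\|\varphi_t-\varphi\|\to0$. Suppose that smooth strictly $\omega_X$-psh functions $\varphi^j$ converge uniformly to $\varphi$. Then their flows, which are smooth up to $t=0$, satisfy $\|\varphi_t^j-\varphi_t\|\le\|\varphi^j-\varphi\|$ and converge smoothly to $\varphi_t$ for $t>0$ [ST17, GZ17, DL17].

Set $\hat f_j=a_je^{\psi_{+,j}-\psi_{-,j}}$, with $a_j$ chosen to give mean value $1$. By dominated convergence, $a_j\to1$, $\hat f_j\to f$ in $L^p$, and $\log\hat f_j\to\log f$ in $L^1$. By (b), there are Kähler forms $\hat\omega_j=\omega_{\hat\varphi_j}$ with density $\hat f_j$ such that $\hat\varphi_j\to\varphi$ uniformly.

The next lemma is known [Pă08, Gu16]. It is our only Laplacian estimate.

**Lemma 2.1.** *The forms $\hat\omega_j$ and the current $T$ are bounded below by $C^{-1}e^{\psi_+}\omega_X$. If $T$ has geometric singularities, it is a Kähler form on $\Omega$.*

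*Proof.* Put $\omega=\hat\omega_j$ and $\tau=\operatorname{tr}_\omega\omega_X$. We have $\operatorname{Ric}(\omega)\ge-\beta$, where $\beta=2A\omega_X+dd^c\psi_{+,j}\ge0$. The Chern–Lu inequality [Lu68] gives $\Delta_\omega\log\tau\ge-\operatorname{tr}_\omega\beta-C\tau$. For $K=2A+C+1$, it follows that
$$\Delta_\omega(\log\tau+\psi_{+,j}-K\hat\varphi_j)\ge\tau-nK.$$
So $\tau\le nK$ at a maximum of the function in parentheses, and that function is bounded above uniformly in $j$. Hence $\tau\le Ce^{-\psi_{+,j}}\le Ce^{-\psi_+}$. This is the bound for $\hat\omega_j$, and it passes to the limit.

Near a point of $\Omega$ we thus have $T\ge c\,\omega_X$, so $c^{n-1}T\wedge\omega_X^{n-1}\le T^n$ and $T$ has bounded coefficients. A solution with bounded Laplacian and smooth positive density is smooth, by the Evans–Krylov theorem [Wa12] and Schauder theory. ∎

### 2.2. Lipschitz functions of a current

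**Definition 2.2.** Let $\mathcal L(T)$ be the set of continuous real functions $u\in W^{1,2}(X)$ with $\Gamma(u)\le T$ as currents. Set
$$\delta_T(x,y)=\sup_{u\in\mathcal L(T)}\big(u(x)-u(y)\big).$$

If $\rho$ is a mollifier in a chart and $u\in\mathcal L(T)$, the Cauchy–Schwarz inequality gives
$$\Gamma(u*\rho)\le T*\rho.\tag{2.1}$$
In particular, $u$ is locally $1$-Lipschitz on any open set where $T$ is a Kähler form.

We now globalize (2.1). The formula for gluing potentials is Demailly's variant of Richberg's method [De92]. We use its weights to glue the Lipschitz functions too.

**Lemma 2.3.** *Let $\varphi$ be any continuous $\omega_X$-psh function, $T=\omega_\varphi$ and $u\in\mathcal L(T)$. There are smooth functions $\varphi^j\to\varphi$ and $u^j\to u$, converging uniformly, such that $\omega_{\varphi^j}$ is Kähler and $\Gamma(u^j)\le\omega_{\varphi^j}$.*

*Proof.* Fix finitely many smooth functions $\chi_a$, supported in coordinate balls, with $\sum\chi_a^2=1$. Let $\varepsilon>0$. Mollify $u$ and a local potential of $T$ in each ball. By (2.1), this gives smooth $\varphi_a,u_a$ near $\operatorname{supp}\chi_a$ with
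$$|\varphi_a-\varphi|\le\varepsilon,\qquad|u_a-u|\le\varepsilon,\qquad\Gamma(u_a)\le\omega_{\varphi_a}.$$
Define smooth functions on $X$ by
$$\phi=\varepsilon\log\sum\chi_a^2e^{\varphi_a/\varepsilon},\qquad p_a=\chi_a^2e^{(\varphi_a-\phi)/\varepsilon},\qquad v=\sum p_au_a.$$
Then $\sum p_a=1$, $\|\phi-\varphi\|\le\varepsilon$, $\|v-u\|\le\varepsilon$ and $p_a\le e^2\chi_a^2$.

We compute on the dense open set where each $\chi_a$ is either nonzero or locally zero, and we omit the vanishing terms. Summing the identities $dd^cp_a=p_a\,dd^c\log p_a+\Gamma(p_a)/p_a$ gives
$$\theta:=\sum p_a\omega_{\varphi_a}+\varepsilon\sum\frac{\Gamma(p_a)}{p_a}=\omega_\phi-\varepsilon\sum p_a\,dd^c\log\chi_a^2\le\omega_\phi+C\varepsilon\,\omega_X.$$
Here $C$ is independent of $\varepsilon$, because $\chi_a^2\,dd^c\log\chi_a^2=2\chi_a\,dd^c\chi_a-2\Gamma(\chi_a)$ is bounded.

Since $\sum\partial p_a=0$, we have $\partial v=\sum p_a\partial u_a+\sum(u_a-u)\partial p_a$. By Cauchy–Schwarz,
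$$\Gamma(v)\le\Big(1+\varepsilon^{-1}\sum p_a(u_a-u)^2\Big)\theta\le(1+\varepsilon)(\omega_\phi+C\varepsilon\,\omega_X).$$
By continuity, the inequality between the outer terms holds on all of $X$. With $s=1+(C+1)\varepsilon$, the form $\omega_{\phi/s}$ is therefore Kähler and dominates $\Gamma(v/s)$. Let $\varepsilon\to0$. ∎

## 3. A priori estimates along the flow

### 3.1. Integral bounds

The following monotonicity comes from [CTZ11, GZ17].

**Lemma 3.1.** *For $w(s)=s^p$ and for $w(s)=s-\log s$, one has*
$$\int_Xw(f_t)\,\omega_X^n\le\int_Xw(f)\,\omega_X^n.$$
*In particular, the $C^{2\alpha}$ seminorms of the $\varphi_t$ are uniformly bounded.*

*Proof.* Along a smooth flow, $\partial_t\log f_t=\Delta_{\omega_t}\log f_t$. Hence
$$\frac d{dt}\int w(f_t)\,\omega_X^n=\int w'(f_t)\,\Delta_{\omega_t}\log f_t\;\omega_t^n=-\int\frac{w''(f_t)}{f_t}|\partial f_t|^2_{\omega_t}\,\omega_t^n\le0.$$
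Apply this to the flow starting from $\hat\omega_j$ and let $j\to\infty$, using (c). The last assertion follows from (b). ∎

### 3.2. A maximum principle near time zero

We need a weak form of strict positivity for $T$.

**Condition (P).** *For every $\varepsilon>0$ there are $c\in(0,1)$ and a continuous function $\eta$ such that $\|\eta\|\le\varepsilon$ and $T+c\,dd^c\eta\ge c\,\omega_X$.*

**Lemma 3.2.** *Condition (P) holds if $\psi_+$ has isolated singularities. It also holds whenever $n=1$.*

*Proof.* In the first case, take a local potential of $\omega_X$ vanishing at each singular point, and cut it off in a small ball. This gives a smooth $\eta$ with $\|\eta\|\le\varepsilon$ and $dd^c\eta=\omega_X$ near these points. There the inequality holds for every $c$. Elsewhere it holds for small $c$, by Lemma 2.1.

If $n=1$, let $g_k$ be $\min(kf,1)$ divided by its mean value. Since $f>0$ almost everywhere, $g_k\to1$ in $L^2$. The solutions of $dd^c\eta_k=(1-g_k)\omega_X$ with mean zero thus tend to $0$ uniformly. For fixed $k$ and small $c$,
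$$T+c\,dd^c\eta_k-c\,\omega_X=(f-cg_k)\,\omega_X\ge0.\qquad∎$$

Let $\varphi^j\to\varphi$ be any sequence as in (c), and let $\omega_t^j$ be the corresponding flows. Write
$$\Box=\partial_t-\Delta_{\omega^j_t},\qquad\tau=\operatorname{tr}_{\omega_t^j}\omega_X.$$
We do not bound $\tau$. We show instead that it is negligible as a source term in the heat equation.

**Proposition 3.3.** *Assume (P) and fix $\varepsilon>0$. There are $t_0>0$ and $j_0$ with the following property. If $j\ge j_0$, $M\ge0$, and $F$ is a smooth function on $X\times[0,t_0]$ with $\Box F\le M\tau$, then*
$$F\le\max_XF(\cdot,0)+10M\varepsilon.$$

*Proof.* Take $c,\eta$ as in (P). The function $(\varphi+c\eta)/(1-c)$ is continuous and $\omega_X$-psh. Regularizing it by Lemma 2.3, with $u=0$, we find a smooth $\phi$ such that
$$\omega_\phi\ge c\,\omega_X,\qquad\|\phi-\varphi\|\le2c\varepsilon.$$
Apply $s\ge1+\log s$ to the eigenvalues of $\frac c2\omega_X$ with respect to $\omega_t^j$. This gives $\frac c2\tau\ge n+n\log\frac c2-\dot\varphi^j_t$, and so
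$$\Box(\varphi_t^j-\phi)=\dot\varphi_t^j-n+\operatorname{tr}_{\omega_t^j}\omega_\phi\ge\tfrac c2\tau+n\log\tfrac c2.$$
The function
$$B=\tfrac2c\big(\varphi_t^j-\phi-nt\log\tfrac c2\big)$$
therefore satisfies $\Box B\ge\tau$. By (c), $|B|\le5\varepsilon$ for $t\le t_0$ and $j\ge j_0$, if $t_0$ is small and $j_0$ is large. Apply the maximum principle to $F-MB$. ∎

### 3.3. Lipschitz functions along the flow

**Proposition 3.4.** *If (P) holds, then $\liminf_{t\to0}d_t\ge\delta_T$ pointwise.*

*Proof.* Fix $u\in\mathcal L(T)$ and take $\varphi^j,u^j$ from Lemma 2.3. Let $u_t^j$ solve $\Box u^j_t=0$ with initial value $u^j$. Fix $\varepsilon<1/(10A)$ and take $t_0,j_0$ from Proposition 3.3. We work with $t\le t_0$ and $j\ge j_0$.

The function $G=|\partial u_t^j|^2_{\omega_t^j}$ is at most $1$ at time zero. In Bochner's formula, the Ricci curvature of $\omega_t^j$ cancels against the time derivative of the metric. If $\xi$ is the $(1,0)$-gradient of $u_t^j$, what remains is
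$$\Box G=-|\nabla\nabla u_t^j|^2-|\nabla\bar\nabla u_t^j|^2-\operatorname{Ric}(\omega_X)(\xi,\bar\xi)\le AG\tau.$$
Let $m$ be the maximum of $G$ on $X\times[0,t_0]$. Proposition 3.3 gives $m\le1+10Am\varepsilon$, that is, $m\le(1-10A\varepsilon)^{-1}$.

Next, let $v$ be any smooth function on $X$, and choose $M_v$ with $\pm dd^cv\le M_v\omega_X$. Then $|\Box(u_t^j-v)|\le M_v\tau$. The same proposition gives
$$\|u_t^j-v\|\le\|u^j-v\|+10M_v\varepsilon.$$
Together, the two bounds yield
$$v(x)-v(y)\le(1-10A\varepsilon)^{-1/2}d_{\omega_t^j}(x,y)+2\|u^j-v\|+20M_v\varepsilon.$$
Let $j\to\infty$ with $t>0$ fixed, then $t\to0$, then $\varepsilon\to0$. Finally let $v\to u$ uniformly. We obtain $u(x)-u(y)\le\liminf d_t(x,y)$. ∎

## 4. The metric structure defined by a current

### 4.1. Upper bounds

Suppose that $\theta=\omega_\phi\ge0$, with $\phi\in C^{2\alpha}$. Test $\theta$ against a cutoff function at scale $r$ and subtract $\phi(x)$ from the potential. This gives
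$$\int_{B(x,r)}\theta\wedge\omega_X^{n-1}\le Mr^{2n-2+2\alpha}\qquad(x\in X,\ r>0),\tag{4.1}$$
where $M$ is controlled by the Hölder seminorm of $\phi$. The next lemma is a version for paths of the Morrey-type estimate in [Li21].

**Lemma 4.1.** *Let $Z$ be a proper analytic subset, possibly empty. Let $\theta$ be a semipositive form with Borel coefficients on $X\setminus Z$ satisfying (4.1). Any two distinct points $x,y\in X$ are joined by a Lipschitz path which meets $Z$ at most at its endpoints and has $\theta$-length at most $Cd_X(x,y)^\alpha$. The constant depends only on $\omega_X,\alpha,M$.*

*Proof.* By chaining through boundedly many points outside $Z$, we may assume that $x,y$ are close together, well inside a coordinate ball. Put $r=|x-y|$ and $h=(\operatorname{tr}_{\omega_X}\theta)^{1/2}$. By (4.1) and Cauchy–Schwarz, the average of $h$ on a ball of radius $s$ is at most $Cs^{\alpha-1}$. So for $a\in\{x,y\}$,
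$$\operatorname*{avg}_{z\in B(a,2r)}\ell_\theta([a,z])\le Cr\int_0^1\Big(\operatorname*{avg}_{B(a,2sr)}h\Big)ds\le Cr^\alpha.$$
Both balls $B(a,2r)$ contain $B(x,r)$. Since $\mathcal H^{2n-1}(Z)=0$, almost every ray from $a$ misses $Z\setminus\{a\}$. Hence $[x,z]\cup[z,y]$ is a suitable path for some $z\in B(x,r)$. ∎

**Lemma 4.2.** *Let $\omega_k\to T$ weakly, where the $\omega_k$ are Kähler forms whose potentials have bounded $C^{2\alpha}$ seminorms. Then $(d_{\omega_k})$ is relatively compact in $C^0(X\times X)$, and every limit $d$ satisfies $d\le\delta_T$.*

*Proof.* Compactness follows from Lemma 4.1 and the Arzelà–Ascoli theorem. The functions $u_k=d_{\omega_k}(x,\cdot)$ satisfy $\Gamma(u_k)\le\omega_k$, so they are bounded in $W^{1,2}$. Along a subsequence, they converge weakly in $W^{1,2}$ to $d(x,\cdot)$. For each smooth positive $(n-1,n-1)$-form $\beta$, the quadratic form $u\mapsto\int\Gamma(u)\wedge\beta$ is nonnegative, hence weakly lower semicontinuous. Thus $d(x,\cdot)\in\mathcal L(T)$. ∎

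### 4.2. Geometric singularities

We prove Theorem A together with the identity
$$d_T=\delta_T.\tag{4.2}$$

*Proof of Theorem A.* Let $d_\Omega$ be the geodesic distance of $(\Omega,T)$. By (b), Lemma 4.1 applies to $T$. It gives $d_T\le Cd_X^\alpha$ on $X\times X$, which is part 2, and $d_\Omega\le Cd_X^\alpha$ on $\Omega\times\Omega$. By the triangle inequality, $d_T$ is a continuous semi-distance, and $d_\Omega$ has a unique continuous extension $\bar d$. We claim that
$$\bar d\le\delta_T\le d_T\le\bar d.$$

The function $u=\bar d(x,\cdot)$ satisfies $\Gamma(u)\le T$ on $\Omega$, so its gradient there is square integrable. In a chart, almost every real line parallel to a coordinate axis misses $Z$. Hence $u\in W^{1,2}(X)$, and $u\in\mathcal L(T)$. This is the first inequality.

Any $u\in\mathcal L(T)$ is continuous on $X$ and locally $1$-Lipschitz on $(\Omega,T)$. It therefore varies by at most $\ell_T(\gamma)$ along a path with $\gamma^{-1}(Z)$ finite. This is the second inequality.

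The third is clear on $\Omega\times\Omega$ and extends by continuity. We have proved part 1 and (4.2).

For part 3, let $\Sigma$ be a set of $k\ge1$ points outside which $\psi_+$ is locally bounded. For small $s>0$, put
$$g(s)=\inf\{e^{\psi_+(z)/2}:d_X(z,\Sigma)\ge s\}>0.$$
Let $r=d_X(x,y)>0$. Along a path from $x$ to $y$, the function $d_X(x,\cdot)$ takes every value in $[0,r]$. At least half of these values, in measure, differ by at least $r/4k$ from all the numbers $d_X(x,q)$, $q\in\Sigma$. The corresponding points of the path lie at distance at least $r/4k$ from $\Sigma$. Lemma 2.1 then gives
$$d_T(x,y)\ge C^{-1}r\,g(r/4k)>0.$$
If the singularities are analytic, the Łojasiewicz inequality gives $g(s)\ge C^{-1}s^N$ for some $N$. Hence $d_T\ge C^{-1}d_X^{N+1}$. ∎

### 4.3. Ricci limit spaces

*Proof of Corollary B.* Take $\psi_{+,j}=0$. By Lemma 2.1, $\hat\omega_j\ge C^{-1}\omega_X$, so $\operatorname{Ric}(\hat\omega_j)\ge-2A\omega_X\ge-C'\hat\omega_j$. By Lemma 4.2 and (4.2), it suffices to show that any uniform limit $d$ of the $d_{\hat\omega_j}$ satisfies $d\ge d_T$.

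Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $T$ with respect to $\hat\omega_j$ on $\Omega$, and let $V=\int\omega_X^n$. The two classes agree, so $\int\sum\lambda_k\,\hat\omega_j^n\le nV$. Also $\prod\lambda_k=f/\hat f_j\ge1/a_j$. Therefore
$$\int\sum_k(\lambda_k-1-\log\lambda_k)\,\hat\omega_j^n\le V\log a_j\longrightarrow0.$$
Put $h_j=(\lambda_n-1)_+$. Since $(\lambda-1)_+\le\varepsilon+C_\varepsilon(\lambda-1-\log\lambda)$, we get $\int h_j\,\hat\omega_j^n\to0$.

For almost every $(x,y)$, the minimizing $\hat\omega_j$-geodesic $\gamma_{xy}$ is unique. It also misses $Z$, as in Lemma 4.1. Thus $d_T(x,y)-d_{\hat\omega_j}(x,y)\le\int_{\gamma_{xy}}h_j$.

The segment inequality [CC96, Theorem 2.11] bounds the integral of the right side over $(X,\hat\omega_j)^2$ by $C\int h_j\,\hat\omega_j^n$. Here $C$ depends only on $n$, $V$, and the Ricci and diameter bounds. Since $\hat\omega_j^n\ge C^{-n}\omega_X^n$, we obtain $d_T\le d$ almost everywhere, hence everywhere by continuity. ∎

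### 4.4. Riemann surfaces

Let $n=1$. If $T$ is given only through its density, we rescale $\omega_X$ to have the same area. In a chart, the length element of $T$ is $\lambda|dz|$, where $\lambda=e^{v_+-v_-}$, the functions $v_\pm$ are subharmonic, and $v_\pm-\psi_\pm/2$ is smooth. The polar set $E=\{v_++v_-=-\infty\}$ has Hausdorff dimension zero, so it does not affect lengths. The inequality $\Gamma(u)\le T$ reads $|\nabla u|\le\lambda$ almost everywhere.

**Proposition 4.3.** *The distance $d_T$ satisfies the two bounds of Theorem D, and $d_T=\delta_T$.*

*Proof. Upper bound.* Since $\nu_-/\alpha_-<2$, we have $f\in L^{1/\alpha_-}$. Hölder's inequality gives (4.1) with $\alpha=1-\alpha_-$, and Lemma 4.1 applies.

*Lower bound.* On small discs, the Riesz measure $\mu$ of $v_+$ has mass at most $\alpha_+$. So there is $r_0\in(0,1)$, uniform in $x$, such that on the circle $|z-x|=s\le r_0$,
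$$\log\lambda(z)\ge g(s):=\int\log\big|s-|\zeta-x|\big|\,d\mu(\zeta)-C.$$
The average of $\log|s-a|$ over $s\in[0,r]$ is at least $\log(r/2e)$ for every $a$. By Jensen's inequality, a path from $x$ that leaves the disc of radius $r\le r_0$ has length at least
$$\int_0^re^{g(s)}ds\ge C^{-1}r^{1+\alpha_+}.$$

*The inequality $d_T\le\delta_T$.* The continuous function $u=d_T(x,\cdot)$ satisfies $|u(a)-u(b)|\le\int_{[a,b]}\lambda$ on every segment. Hence $|\nabla(u*\rho)|\le\lambda*\rho$, and $u\in\mathcal L(T)$.

*The inequality $\delta_T\le d_T$.* Let $u\in\mathcal L(T)$. Since $\lambda\in L^{2p}$, the function $u$ is Hölder continuous. So $u(E)$ has measure zero.

Fix $x\notin E$. As $r\to0$, the functions $w_r^\pm(z)=v_\pm(x+rz)-v_\pm(x)$ tend to $0$ in $L^1_{\rm loc}$, by upper semicontinuity and the submean inequality. A subharmonic function $w<1$ on the unit disc with $w(0)=0$ satisfies $\int_{|z|<1/2}e^{-w}\le C$ [Hö90, §4.4]. Applying this to multiples of $w^-_r$, we see that $e^{w_r^+-w_r^-}$ is bounded in every $L^q_{\rm loc}$ as $r\to0$. Thus $\lambda(x+rz)\to\lambda(x)$ in $L^3_{\rm loc}$.

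The functions $(u(x+rz)-u(x))/r$ are then bounded in $W^{1,3}_{\rm loc}$. They are therefore relatively compact in $C^0_{\rm loc}$, and their limits are $\lambda(x)$-Lipschitz. This shows that
$$\limsup_{y\to x}\frac{|u(y)-u(x)|}{|y-x|}\le\lambda(x)\qquad(x\notin E).$$

Now let $\gamma$ be a path in a chart, parametrized by Euclidean arc length. On $I=\gamma^{-1}(X\setminus E)$, the pointwise Lipschitz constant of $u\circ\gamma$ is at most $\lambda\circ\gamma<\infty$. By the usual covering argument, $u(\gamma(I))$ has measure at most $\int_I\lambda\circ\gamma=\ell_T(\gamma)$. The set $u(\gamma(I))\cup u(E)$ contains the interval between the values of $u$ at the endpoints of $\gamma$. These values therefore differ by at most $\ell_T(\gamma)$. A general path is handled by subdivision. ∎

## 5. Convergence of the flow at time zero

### 5.1. Ricci currents

*Proof of Theorem C, part 1.* Since $\varphi_t\to\varphi$ uniformly, $f_t\omega_X^n\to f\omega_X^n$ weakly by Bedford–Taylor continuity. Lemma 3.1 gives $\|f_t\|_{L^p}\le\|f\|_{L^p}$. By uniform convexity, $f_t\to f$ strongly in $L^p$.

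The positive functions $f_t-\log f_t$ thus converge in measure to $f-\log f$. By Lemma 3.1, their integrals do not exceed that of the limit, so they converge in $L^1$ by Scheffé's lemma. Hence $\log f_t\to\psi_+-\psi_-$ in $L^1$. Apply $dd^c$. ∎

### 5.2. Distances

**Theorem 5.1.** *If (P) holds, then $d_t\to\delta_T$ uniformly as $t\to0$.*

*Proof.* By Lemmas 3.1 and 4.2, every sequence $t_k\to0$ has a subsequence along which $d_{t_k}$ converges uniformly to some $d\le\delta_T$. Proposition 3.4 gives $d\ge\delta_T$. ∎

*Proof of Theorem C, part 2.* Condition (P) holds by Lemma 3.2, and $\delta_T=d_T$ by (4.2). ∎

Theorem 5.1 assumes no smoothness of $\psi_\pm$. We do not know whether (P) always holds when $n\ge2$.

### 5.3. Alexandrov surfaces

*Proof of Theorem D.* The bounds are Proposition 4.3. As in [DGGZ25], we use the classical description due to Reshetnyak and Huber: the spaces $(X,d_T)$ with $\nu_-<2$ are exactly the oriented compact Alexandrov surfaces with bounded integral curvature and no cusp [Tr09, FS23].

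For the twisted flow, $d_t\to d_T$ follows from Lemma 3.2, Theorem 5.1 and Proposition 4.3.

For the Ricci flow itself, choose $\omega_X$ with $\operatorname{Ric}(\omega_X)=\kappa\omega_X$. This changes $\psi_+$ by a smooth function. The flow is then
$$\omega_t=(1-\kappa t)\omega_X+dd^c\varphi_t=e^{\dot\varphi_t}\omega_X,$$
and (c) holds for small times [GZ17]. The proof of Theorem 5.1 changes in three places.

- In Lemma 3.1 we get $\frac d{dt}\int f_t^p\le p|\kappa|\int f_t^{p-1}$. So $\|f_t\|_{L^p}$ stays bounded for small $t$, and Lemma 4.2 applies to $\omega_t/(1-\kappa t)$.
- In Proposition 3.3, the form $\omega_\phi$ becomes $\omega_\phi-\kappa t\,\omega_X$. This is at least $\frac c2\omega_X$ for small $t$, so only the constant $10$ changes.
- In Proposition 3.4, the term $\operatorname{Ric}(\omega_X)(\xi,\bar\xi)$ disappears.

Hence $d_t\to\delta_T=d_T$ uniformly. ∎
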